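\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{algorithm, algpseudocode}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Online Maximum Flow Time without Extra Speed:\\ Unrelated Machines and Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling to minimize the maximum flow time, when the machines of the algorithm are no faster than those of the optimum. For $m$ unrelated machines, a lower bound of $\Omega(m)$ on the competitive ratio has been known since 2013, with no matching algorithm.

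We show that for every $m\ge 2$ the optimal ratio is $\Theta(n^{1/3})$, where $n$ is the number of jobs. The algorithm is deterministic, non-preemptive and efficient. The lower bound holds on two machines, even with randomization and migration. We also show that with speed $1+\epsilon$ the optimal ratio is $\Theta(\min\{1/\epsilon,\sqrt{(\log m)/\epsilon}\})$; the previous bound was $O(1/\epsilon)$.

Our algorithm for setup times adapts the bundling method that Guo, Li, Luo and Zhang designed for food delivery on trees. We develop it for one machine whose setup times form a tree metric. There it gives an $O(1)$-competitive non-clairvoyant algorithm, where the best known ratio was $O(\sqrt n)$ even for equal setup times. On two identical machines with setup times, we prove that every deterministic algorithm has ratio $\Omega(n^{1/4})$.
\end{abstract}

\section{Introduction}
A computing service usually runs on servers of many kinds, and a request that is cheap on one of them may be slow or impossible on another. Such a service is often judged by its worst response time. The standard model for this is online scheduling on \emph{unrelated machines}. There are $m$ machines, and $n$ jobs arrive over time. Job $j$ is revealed at its release time $r_j$ and needs time $p_{ij}$ if it runs on machine $i$. Its \emph{flow time} is its completion time minus $r_j$, and we want to minimize the maximum flow time.

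The problem is well understood when the machines are alike. FIFO is $(3-2/m)$-competitive on identical machines \cite{BCM98,Mas04}, and Bansal and Cloostermans \cite{BC16} gave an $O(1)$-competitive algorithm for related machines. For unrelated machines, Anand, Bringmann, Friedrich, Garg and Kumar \cite{ABF17} proved a lower bound of $\Omega(m)$, and gave an $O(1/\epsilon)$-competitive algorithm that uses speed $1+\epsilon$. As far as we know, these have been the best bounds since 2013. They leave open whether the ratio without extra speed is bounded by any function of $m$, and even whether it is bounded for $m=2$. The difficulty is that the optimum may never be idle, and then the algorithm never recovers any time that it wastes.

The same difficulty appears on a single machine that needs a \emph{setup} between jobs of different types. Divakaran and Saks \cite{DS11} gave an $O(1)$-competitive algorithm that knows the processing times. M\"acker, Malatyali, Meyer auf der Heide and Riechers \cite{MMMR17} studied the \emph{non-clairvoyant} case, in which a processing time is learned only when the job completes. For equal setup times they obtained ratio $O(\sqrt n)$ and proved it optimal among greedy-like algorithms. This left the ratio of general non-clairvoyant algorithms anywhere between a constant and $\sqrt n$.

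We settle both questions. For the second, our starting point is the work of Guo, Li, Luo and Zhang \cite{GLLZ21}, who overcame the same difficulty for vehicles that deliver from a depot in a tree.

\subsection{Our Results}
The models are defined in Section~\ref{sec:prelim}. Throughout, $n$ is the number of jobs and $\OPT$ is the optimum maximum flow time. Our algorithms know neither of them. We begin by showing that two machines already rule out a constant ratio.

\begin{theorem}\label{thm:LB}
The following lower bounds hold on two machines.
\begin{enumerate}[label=(\ref{thm:LB}\alph*),leftmargin=*,itemsep=0pt]
\item On unrelated machines, every online algorithm has competitive ratio $\Omega(n^{1/3})$, even if it is randomized and may preempt, migrate and split jobs.
\item On identical machines whose setup times form a star metric, every deterministic online algorithm has competitive ratio $\Omega(n^{1/4})$, even if it is clairvoyant.
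\end{enumerate}
\end{theorem}

Our main result matches (\ref{thm:LB}a) for any number of machines.

\begin{theorem}[Main Result]\label{thm:main}
There is a deterministic, non-preemptive, polynomial time $O(n^{1/3})$-competitive algorithm for maximum flow time on unrelated machines. The hidden constant does not depend on $m$. Hence the optimal ratio is $\Theta(n^{1/3})$ for every $m\ge2$.
\end{theorem}

We do not know whether the exponent in (\ref{thm:LB}b) is tight. For one machine with setups, however, the ratio is constant.

\begin{theorem}\label{thm:setup}
There is a deterministic, polynomial time, non-clairvoyant $O(1)$-competitive algorithm for maximum flow time on one machine whose setup times form a tree metric.
\end{theorem}

Tree metrics cover several models from the literature. Call the setups \emph{hierarchical} if the states form a rooted weighted tree, the machine starts at the root, moving up is free, and moving down an edge costs its weight. A star gives type-dependent setup times. A trie gives the model of prefix reuse in language model serving of Dexter et al.\ \cite{Dex25}, in the case where the cost is linear in the number of new tokens.

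\begin{coro}\label{coro:apps}
The following statements hold.
\begin{enumerate}[label=(\ref{coro:apps}\alph*),leftmargin=*,itemsep=0pt]
\item For hierarchical setups, a non-clairvoyant algorithm achieves maximum flow time $O(\OPT+H)$, where $H$ is the largest depth of a requested state. This holds even if the optimum may set up for a job before its release.
\item Online TSP with the maximum flow time objective has an $O(1)$-competitive algorithm on every tree against a non-abusive adversary, that is, one that moves only towards pending requests.
\end{enumerate}
\end{coro}

In the model of \cite{MMMR17} we have $H\le\OPT$, so (\ref{coro:apps}a) improves their $O(\sqrt n)$ to $O(1)$. Statement (\ref{coro:apps}b) was proved for the real line by Krumke et al.\ \cite{KLL02}. Finally, we determine how much extra speed helps on unrelated machines.

\begin{theorem}\label{thm:speed}
Let $m\ge2$, $0<\epsilon\le1/16$ and $\rho=\min\{1/\epsilon,\sqrt{(\ln m)/\epsilon}\}$. On $m$ unrelated machines with speed $1+\epsilon$,
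\begin{enumerate}[label=(\ref{thm:speed}\alph*),leftmargin=*,itemsep=0pt]
\item there is a deterministic non-preemptive $O(\rho)$-competitive algorithm, and
\item every algorithm has competitive ratio $\Omega(\rho)$, even if it is randomized and may preempt, migrate and split jobs.
\end{enumerate}
\end{theorem}

\subsection{An Overview of Techniques}
The method of \cite{GLLZ21} cuts time into intervals. It splits the requests of each even interval between the two neighboring odd intervals, so as to minimize a local objective. The optimum induces a split of its own, which can be no better under this objective. These comparisons add up with no loss per interval, so the work created in any window of time exceeds its capacity only by a boundary term.

For Theorem~\ref{thm:setup} we use this even/odd split directly. The analysis in \cite{GLLZ21} needs the optimum to return to a depot regularly, which a machine with setups does not do. We replace the depot by \emph{anchors}. These are states that can be computed online and that the optimum can be assumed to visit at roughly known times. The split then depends only on states and release times, which makes the algorithm non-clairvoyant.

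For Theorem~\ref{thm:main} we also cut time into intervals, but split the jobs of an interval among the machines instead of between neighbors in time. Let $\OPT=1$ and let the intervals have length $\gamma$. Minimizing the makespan of each interval may lose a constant in each of $n/\gamma$ busy intervals, which suggests the ratio $\gamma+n/\gamma\approx\sqrt n$. We minimize the sum of squared backlogs instead. Its gradient puts a price on each machine, and at these prices our split is no more expensive than that of the optimum. So the first-order loss vanishes, and only the \emph{square} of our lag behind the optimum grows by a constant per busy interval. This gives $\gamma+\sqrt{n/\gamma}\approx n^{1/3}$. An exponential objective gives (\ref{thm:speed}a). Both kinds of potential are classical in load balancing \cite{AAF97,AAG95}, and quadratic ones in queue control \cite{TE92}. The rounding step is that of Shmoys and Tardos \cite{ST93}.

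The lower bounds follow the pattern of those in \cite{GLLZ21}: force a choice, reveal the right answer too late, and repeat without idle time. In our case a wrong choice only moves work between two machines, and the next mistake may move it back. We make the mistakes accumulate by varying the ratio between the two processing times of a job. For (\ref{thm:LB}a) and (\ref{thm:speed}b) this ratio follows a random walk. The underlying fact is that a bounded martingale can have large total variation \cite{MZ77}, and we combine it with the halving of machines from \cite{ANR95}. For (\ref{thm:LB}b) the ratio is chosen adaptively, as in Spencer's balancing game \cite{Spe77}.

\subsection{Other Related Works}
\noindent{\bfseries Unrelated Machines}\ \ Offline, Bansal and Kulkarni \cite{BK15} gave an $O(\log n)$-approximation for maximum flow time, and Bansal, Rohwedder and Svensson \cite{BRS22} related the problem to prefix discrepancy. Online, Choudhury et al.\ \cite{CDGK15} avoid the $\Omega(m)$ bound for restricted assignment by rejecting a small fraction of the jobs.\medskip

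\noindent{\bfseries Maximum Flow Time without Augmentation}\ \ Strong lower bounds are known for dial-a-ride \cite{KPP05}, for flows with endpoint capacities \cite{PRS21}, and for food delivery in general metrics \cite{GLLZ21}. On trees, \cite{GLLZ21} obtains a constant ratio for any number of uncapacitated vehicles. By (\ref{thm:LB}b), that result has no analogue for two machines that keep their states between jobs.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:setup} treats one machine with setups. Sections~\ref{sec:unrelated} and~\ref{sec:speed} give the algorithms for unrelated machines without and with extra speed. These three sections assume that a bound on $\OPT$ is given, and Appendix~\ref{app:guess} removes the assumption. Appendix~\ref{app:LB} proves (\ref{thm:LB}a) and (\ref{thm:speed}b), and Appendix~\ref{app:LB-setup} proves (\ref{thm:LB}b).

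\section{Preliminary}\label{sec:prelim}
Each job $j$ has a release time $r_j\ge0$. An online algorithm learns of $j$ at time $r_j$, and may wait before it decides where and when to run it. Randomized algorithms face an oblivious adversary. We write $z^+=\max\{z,0\}$. Operations and inequalities on vectors are coordinatewise, and a scalar added to a vector is added to every coordinate.\medskip

\noindent{\bf Unrelated Machines}\ \ The sizes $p_{ij}\in(0,\infty]$, $i\in[m]$, are revealed at time $r_j$, and at least one is finite. A schedule runs each job without interruption on one machine. In the lower bounds we give the algorithm more freedom: it may do any fraction $x$ of job $j$ on machine $i$ at any time, at a cost of $xp_{ij}$ units of work.\medskip

\noindent{\bf Setup Times}\ \ We are given a tree with edge lengths $\ell$ and induced metric $d$. Its vertices are called \emph{states}, and each machine starts in a state $o$. Job $j$ has a state $v_j$ and a processing time $p_j\ge0$. A machine in state $u$ \emph{executes} $j$ by spending time $d(u,v_j)$ on the setup and then time $p_j$ on the processing. The execution cannot start before $r_j$, and it leaves the machine in state $v_j$. We picture the machine as a point that moves in the tree at unit speed. A non-clairvoyant algorithm learns $v_j$ at time $r_j$, and $p_j$ only when $j$ completes.

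Some models allow a setup to start before the release of its job. If all setups of such a schedule have length at most $\Delta$, we can place each one right before its job and postpone everything by $\Delta$. This gives a schedule in our sense, and increases flow times by $\Delta$.\medskip

\noindent{\bf Speed Augmentation}\ \ With speed $1+\epsilon$, each machine of the algorithm does $1+\epsilon$ units of work per unit of time. The optimum always has speed $1$.\medskip

\noindent{\bf Guessing the Parameters}\ \ We assume that a positive lower bound on $\OPT$ is known and scale it to $1$. The smallest size of the first job, or the first nonzero setup, provides one. In Sections~\ref{sec:setup}--\ref{sec:speed} the algorithm is also given a number $F\ge\OPT$, and in Section~\ref{sec:unrelated} a number $N\ge n$. Appendix~\ref{app:guess} shows how to guess both at the cost of a constant factor.

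\section{Non-Clairvoyant Single-Machine Scheduling with Tree Setups}\label{sec:setup}
In this section we prove Theorem~\ref{thm:setup} and Corollary~\ref{coro:apps}. Let $G=5F$. For every integer $i$, let $R_i=\{j:(i-1)G\le r_j<iG\}$. The \emph{anchor} $u_i$ is the state of the last job released by time $iG-F$, with ties broken in a fixed way. If there is no such job, then $u_i=o$.

For odd $i$, let $T_i$ be the minimal subtree that contains $u_{i-1},u_i,u_{i+1}$ and the states of $R_i$. Let
\[
\base_i=2\ell(T_i)-d(u_{i-1},u_{i+1}),
\]
which is the length of a shortest walk from $u_{i-1}$ to $u_{i+1}$ that covers $T_i$. For a set $X$ of jobs, let $\ext_i(X)$ be the total length of the edges outside $T_i$ that separate $T_i$ from the state of some job in $X$. Let $p(X)=\sum_{j\in X}p_j$.

\subsection{Description of Algorithm}
Algorithm~\ref{alg:list} groups the jobs into bundles $B_1,B_3,B_5,\ldots$ and appends them to a list. Undefined sets are empty. Whenever the machine is free, it executes the first unfinished job of the list, if there is one.

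\begin{algorithm}[h]
\caption{Construction of the List of Jobs}\label{alg:list}
\begin{algorithmic}[1]
\For{$i=2,4,6,\ldots$}
\State wait until time $(i+2)G$, when $T_{i-1}$ and $T_{i+1}$ are known
\State split $R_i$ into $R_i^\sfL$ and $R_i^\sfR$ so that $\ext_{i-1}(R_i^\sfL)+\ext_{i+1}(R_i^\sfR)$ is minimum
\State $B_{i-1}\gets R_{i-2}^\sfR\cup R_{i-1}\cup R_i^\sfL$
\State $W_{i-1}\gets$ a shortest walk from $u_{i-2}$ to $u_i$ that covers $T_{i-1}$ and the states of $B_{i-1}$
\State append the jobs of $B_{i-1}$ to the list, in the order in which $W_{i-1}$ first visits them
\EndFor
\end{algorithmic}
\end{algorithm}

The split is easy to compute. The trees $T_{i-1}$ and $T_{i+1}$ share $u_i$, so their union is a subtree. Put $j$ into $R_i^\sfL$ if the path from $v_j$ to the union ends in $T_{i-1}$, and into $R_i^\sfR$ otherwise. This pays exactly once for each edge that separates the union from a job, and for no other edge. Every split pays for these edges. Empty bundles can be skipped, so the running time is polynomial. The list does not depend on the processing times.

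\subsection{Analysis of Backlog of Bundles}
Fix an optimum schedule, with completion times $C_j^*\in[r_j,r_j+F]$. We first make it pass through the anchors.

\begin{lemma}\label{lem:anchor}
We can add movements to the idle periods of the optimum so that, for every integer $i$, it is in state $u_i$ at some time $\tau_i\in[(i-1)G+F,\,iG]$. (At negative times it is in state $o$.)
\end{lemma}
\begin{proof}
Consider consecutive release times $r<r'$ with $r'-r>3F$, where $r'=\infty$ if $r$ is the last one. Let $j$ be the last job released at time $r$. During $[r+F,r']$ the optimum is idle in some state $v$. We have $d(v_j,v)\le F$, since it visits $v_j$ during $[r,r+F]$. So we can let it move to $v_j$, stay there throughout $[r+2F,r'-F]$, and be back in $v$ at time $r'$. We do this for every such pair $r,r'$.

Now let $t=iG-F$, so that the required range for $\tau_i$ is $[t-3F,t+F]$. If no job is released by time $t$, take $\tau_i=t$. Otherwise let $j$ be the job that defines $u_i$. If $r_j\ge t-3F$, take $\tau_i=C_j^*$. If $r_j<t-3F$, then the next release time $r'$ exceeds $t$, and we take $\tau_i=t-F\in[r_j+2F,r'-F]$.
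\end{proof}

From now on the optimum includes these movements. Every $j\in R_i$ satisfies
\begin{equation}\label{eq:between}
\tau_{i-1}\le(i-1)G\le C_j^*<iG+F\le\tau_{i+1}.
\end{equation}
For even $i$, the optimum splits $R_i$ into $S_i^\sfL=\{j\in R_i:C_j^*\le\tau_i\}$ and $S_i^\sfR=R_i\setminus S_i^\sfL$. For odd $i$, let $D_i$ be the distance that it travels during $[\tau_{i-1},\tau_{i+1}]$.

\begin{lemma}\label{lem:exchange}
For every odd $i$, we have $\base_i+2\ext_i(S_{i-1}^\sfR)+2\ext_i(S_{i+1}^\sfL)\le D_i$.
\end{lemma}
\begin{proof}
During $[\tau_{i-1},\tau_{i+1}]$ the optimum walks from $u_{i-1}$ to $u_{i+1}$. It visits $u_i$ and, by \eqref{eq:between}, all states of $R_i$. So it travels at least $\base_i$ inside $T_i$.

An edge counted in $\ext_i(S_{i-1}^\sfR)$ separates $T_i$ from a state visited during $[\tau_{i-1},\tau_i]$. The optimum is in $T_i$ at both ends of this interval, so it crosses the edge twice within the interval. Likewise, an edge counted in $\ext_i(S_{i+1}^\sfL)$ is crossed twice during $[\tau_i,\tau_{i+1}]$. These edges lie outside $T_i$, so no crossing is counted twice.
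\end{proof}

We can now bound the total length of any run of consecutive bundles.

\begin{lemma}\label{lem:backlog}
For odd positive integers $a\le b$, we have
\[
\sum_{i\in[a,b]\text{ odd}}\big(\ell(W_i)+p(B_i)\big)\le(b-a+7)G.
\]
\end{lemma}
\begin{proof}
We have $\ell(W_i)\le\base_i+2\ext_i(R_{i-1}^\sfR)+2\ext_i(R_{i+1}^\sfL)$. All values of $\base$ and $\ext$ are nonnegative, so
\begin{align*}
\sum_{i\in[a,b]\text{ odd}}\ell(W_i)
&\le\sum_{i\in[a,b]\text{ odd}}\base_i+2\sum_{i\in[a-1,b+1]\text{ even}}\big(\ext_{i-1}(R_i^\sfL)+\ext_{i+1}(R_i^\sfR)\big)\\
&\le\sum_{i\in[a,b]\text{ odd}}\base_i+2\sum_{i\in[a-1,b+1]\text{ even}}\big(\ext_{i-1}(S_i^\sfL)+\ext_{i+1}(S_i^\sfR)\big)\\
&\le\sum_{i\in[a-2,b+2]\text{ odd}}D_i.
\end{align*}
The second inequality holds because our split is minimum, and the third is Lemma~\ref{lem:exchange}. The last sum is time that the optimum spends moving within $[(a-4)G,(b+3)G]$. Within the same interval it processes all jobs of $R_{a-1},\ldots,R_{b+1}$, which include those of $B_a,\ldots,B_b$. The interval has length $(b-a+7)G$.
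\end{proof}

Let $\alpha_j$ be the time at which $j$ is appended to the list. If $j\in B_i$, then $\alpha_j=(i+3)G$ and $r_j\ge(i-2)G$. Hence
\begin{equation}\label{eq:append}
r_j\le\alpha_j\le r_j+25F.
\end{equation}
The walk $W_{i+2}$ starts where $W_i$ ends. So by Lemma~\ref{lem:backlog} and the triangle inequality, every subsequence $j_1,\ldots,j_k$ of the list satisfies
\begin{equation}\label{eq:sub}
\sum_{h=2}^kd(v_{j_{h-1}},v_{j_h})+\sum_{h=1}^kp_{j_h}\le\alpha_{j_k}-\alpha_{j_1}+35F.
\end{equation}
This omits the setup of $j_1$, which we bound separately.

\begin{claim}\label{claim:one-setup}
Suppose all jobs are executed in an order such that $r_x\le r_y+25F$ whenever $x$ precedes $y$. Then every setup has length at most $52F$.
\end{claim}
\begin{proof}
Here we use the original optimum, which does not move when no job is pending. Let $y$ directly follow $x$. The optimum visits both $v_x$ and $v_y$ during $[\min\{r_x,r_y\},\max\{r_x,r_y\}+F]$. If $r_y\le r_x+51F$, this interval has length at most $52F$. Otherwise, note that no job is released in $(r_x+25F,r_y-25F)$. So the optimum is idle during $[r_x+26F,r_y-25F]$, and again it moves at most $52F$. If $y$ is the first job, then nothing is released before $r_y-25F$, and so $d(o,v_y)\le26F$.
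\end{proof}

By \eqref{eq:append}, the order of the list satisfies the condition of the claim. Consider a job $y$, and let $x$ be the first job of the longest run without idle time that ends with $y$. Then $x$ starts at time $\alpha_x$. By \eqref{eq:append}, \eqref{eq:sub} and the claim, $y$ completes by time $\alpha_y+87F\le r_y+112F$. Together with Appendix~\ref{app:guess}, this proves Theorem~\ref{thm:setup}.

\subsection{Applications: Proof of Corollary~\ref{coro:apps}}
For (\ref{coro:apps}a), let $h(v)$ be the depth of $v$, and let $d$ be the tree metric with all weights halved. The hierarchical setup from $u$ to $v$ takes time $d(u,v)+(h(v)-h(u))/2$. Along any sequence of jobs, the total setup times in the two models therefore differ by at most $H/2$. We can thus copy a schedule from either model to the other: start each job as soon as the machine is free and the original schedule has started it. This delays every completion by at most $H/2$.

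We apply this once to the optimum, and once to a simulation of the algorithm of Theorem~\ref{thm:setup}. The copy remains non-clairvoyant, because it needs the successor of a job only after it has completed that job. If the optimum may set up in advance, we lose another $H$, as explained in Section~\ref{sec:prelim}.

For (\ref{coro:apps}b), treat each request as a job with $p_j=0$, and let $F'$ be the maximum flow time of the adversary. When the adversary first moves, either initially or after serving a request, some request is pending. So its next service happens within time $F'$. All its setups thus have length at most $F'$, and $\OPT\le2F'$ by Section~\ref{sec:prelim}.

\section{Online Scheduling on Unrelated Machines}\label{sec:unrelated}
We now prove Theorem~\ref{thm:main}. We describe the algorithm for speed $1+\epsilon$ with $0\le\epsilon\le1$, so that Section~\ref{sec:speed} can reuse it. Scale time so that $F=1$. Call machine $i$ \emph{allowed} for job $j$ if $p_{ij}\le1$. The optimum uses only allowed machines, and so do we.

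\subsection{Splitting Jobs among Machines}
The algorithm has two parameters. One is an interval length $\gamma>0$. The other is a convex, nondecreasing, continuously differentiable function $\varphi$ that vanishes on $(-\infty,0]$. Let $R_t$ be the set of jobs released in $[(t-1)\gamma,t\gamma)$. A \emph{fractional assignment} of $R_t$ consists of numbers $z_{ij}\ge0$ on allowed pairs, with $\sum_iz_{ij}=1$ for every $j\in R_t$. Its load vector $x(z)$ is given by $x_i(z)=\sum_jp_{ij}z_{ij}$.

We need the rounding of \cite{ST93} with a two-sided guarantee, so we include the proof.

\begin{lemma}\label{lem:round}
Given a fractional assignment $z$, we can efficiently find an integral assignment that uses only pairs with $z_{ij}>0$, and whose load vector $x$ satisfies $|x_i-x_i(z)|\le1$ for all $i$.
\end{lemma}
\begin{proof}
For each machine $i$, sort the jobs with $z_{ij}>0$ by nonincreasing $p_{ij}$. Pour the amounts $z_{ij}$ in this order into buckets of capacity $1$, so that all buckets but the last are full. This defines a fractional matching between jobs and buckets that saturates all jobs and all full buckets. The bipartite matching polytope is integral, so the support contains a matching that saturates them too. Assign every job to the machine of its bucket.

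Let machine $i$ have $k$ buckets, with fractional loads $L_1,\ldots,L_k\le1$ that sum to $x_i(z)$. A job matched to bucket $h\ge2$ has size at most $L_{h-1}$, so $x_i\le1+x_i(z)$. Each bucket $h<k$ is matched to a job of size at least $L_{h+1}$, so $x_i\ge x_i(z)-1$.
\end{proof}

\begin{algorithm}[h]
\caption{Dispatching on Unrelated Machines with Speed $1+\epsilon$}\label{alg:unrelated}
\begin{algorithmic}[1]
\State $q_0\gets0\in\mathbb R^m$
\For{$t=1,2,3,\ldots$}
\State wait until time $t\gamma$
\State find a fractional assignment $z$ of $R_t$ minimizing $\sum_i\varphi(u_i)$, where $u=q_{t-1}+x(z)-(1+\epsilon)\gamma$\label{step:convex}
\State round $z$ by Lemma~\ref{lem:round}, dispatch $R_t$ accordingly, and let $x_t$ be the load vector
\State $q_t\gets(q_{t-1}+x_t-(1+\epsilon)\gamma)^+$
\EndFor
\end{algorithmic}
\end{algorithm}

The jobs are dispatched by Algorithm~\ref{alg:unrelated}, and each machine runs its jobs in the order of dispatch. By induction, $q_{t,i}$ is the work from $R_1,\ldots,R_t$ that is left on machine $i$ at time $(t+1)\gamma$. So every job of $R_t$ has flow time at most
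\begin{equation}\label{eq:flow}
2\gamma+\max_iq_{t,i}.
\end{equation}

\subsection{Analysis of Backlog of Machines}
Let $x_t^*$ be the load vector of $R_t$ in the optimum. Define $q_0^*=0$ and $q_t^*=(q_{t-1}^*+x_t^*-\gamma)^+$.

\begin{claim}\label{claim:opt}
For every $t$, we have $0\le q_t^*\le1$.
\end{claim}
\begin{proof}
If $q_{t,i}^*>0$, then $q_{t,i}^*=\sum_{s=a}^t(x_{s,i}^*-\gamma)$ for some $a\le t$. The optimum runs all jobs of $R_a,\ldots,R_t$ during $[(a-1)\gamma,t\gamma+1]$, so this sum is at most $1$.
\end{proof}

We call $y_t=q_t-q_t^*$ the \emph{lag}, and use the potential $\Phi_t=\sum_i\varphi(y_{t,i})$. Note that $\Phi_0=0$. Fix an iteration $t$, let $u$ be the vector found in step~\ref{step:convex}, and define
\[
w=q_{t-1}+x_t-(1+\epsilon)\gamma-q_t^*,\qquad
\Delta_i=\varphi(w_i)-\varphi(u_i)-\varphi'(u_i)(w_i-u_i).
\]
We have $w-u=x_t-x(z)-q_t^*$ and $y_t=\max\{w,-q_t^*\}\le w^+$. So Lemma~\ref{lem:round} and Claim~\ref{claim:opt} give
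\begin{equation}\label{eq:close}
-2\le w_i-u_i\le1\qquad\text{and}\qquad\varphi(y_{t,i})\le\varphi(w_i).
\end{equation}
The next lemma is the heart of the analysis. Our loads may differ from those of the optimum by as much as $\gamma$, yet only the second-order terms $\Delta_i$ can increase the potential.

\begin{lemma}\label{lem:drift}
We have $\Phi_t-\Phi_{t-1}\le\sum_i\big(\Delta_i-\epsilon\gamma\,\varphi'(u_i)\big)$.
\end{lemma}
\begin{proof}
Let $\lambda_i=\varphi'(u_i)\ge0$. If $z_{ij}>0$, then $i$ minimizes $\lambda_ip_{ij}$ over the machines allowed for $j$. Otherwise, moving a small amount of $j$ to a better machine would decrease the objective. The rounding stays in the support of $z$, and the optimum uses allowed machines. Hence
\[
\lambda\cdot x_t\le\lambda\cdot x_t^*.
\]
Since $q_t^*\ge q_{t-1}^*+x_t^*-\gamma$, we have $w\le y_{t-1}+x_t-x_t^*-\epsilon\gamma$. It follows that $\lambda\cdot(w-y_{t-1})\le-\epsilon\gamma\sum_i\lambda_i$. On the other hand, \eqref{eq:close} and convexity give
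\begin{align*}
\varphi(y_{t,i})&\le\varphi(u_i)+\lambda_i(w_i-u_i)+\Delta_i,\\
\varphi(y_{t-1,i})&\ge\varphi(u_i)+\lambda_i(y_{t-1,i}-u_i).
\end{align*}
Subtracting and summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\epsilon=0$, $\varphi(z)=(z^+)^2$ and $\gamma=N^{1/3}+1$. If $R_1,\ldots,R_t$ contain at most $N$ jobs in total, then $\max_iq_{t,i}\le2N^{1/3}+1$.
\end{lemma}
\begin{proof}
Consider an iteration $s\le t$. The derivative $\varphi'$ is $2$-Lipschitz, so $\Delta_i\le(w_i-u_i)^2\le4$. Moreover $\Delta_i=0$ unless $u_i>0$ or $w_i>0$. Either condition implies $q_{s-1,i}+x_{s,i}>\gamma-1$, and then machine $i$ works for at least $\gamma-1$ time units during $[s\gamma,(s+1)\gamma]$.

Every job has size at most $1$ on its machine, so the total work dispatched up to iteration $t$ is at most $N$. Hence at most $N/(\gamma-1)=N^{2/3}$ pairs $(s,i)$ have $\Delta_i\ne0$. By Lemma~\ref{lem:drift}, $\Phi_t\le4N^{2/3}$, and so $y_{t,i}\le2N^{1/3}$ for every $i$. Claim~\ref{claim:opt} completes the proof.
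\end{proof}

By \eqref{eq:flow}, all flow times are at most $4N^{1/3}+3\le7N^{1/3}$. Step~\ref{step:convex} is a convex quadratic program, which can be solved exactly in polynomial time \cite{KTK79}. Together with Appendix~\ref{app:guess}, this proves the upper bound in Theorem~\ref{thm:main}.

\section{Online Scheduling on Unrelated Machines with Speeding}\label{sec:speed}
We now prove (\ref{thm:speed}a), for which we make no claim on the running time. If $\epsilon\ln m>1$, then $\rho=1/\epsilon$, and we use the $(1+\epsilon)$-speed $O(1/\epsilon)$-competitive algorithm of \cite{ABF17}. Otherwise we run Algorithm~\ref{alg:unrelated} with
\[
\eta=\sqrt{\epsilon\ln m}\le1,\qquad\gamma=12\eta/\epsilon,\qquad\varphi(z)=e^{\eta z^+}-1-\eta z^+.
\]

\begin{lemma}\label{lem:exp}
For every $t$, we have $\max_iq_{t,i}\le\ln(14m)/\eta+1$.
\end{lemma}
\begin{proof}
We show by induction that $\Phi_t\le6m$. The derivative $\varphi'(z)=\eta(e^{\eta z^+}-1)$ has Lipschitz constant at most $\eta^2e^{\eta(u_i^++1)}$ on $(-\infty,u_i+1]$. So \eqref{eq:close} gives $\Delta_i\le2e\cdot\eta^2e^{\eta u_i^+}\le6\eta^2e^{\eta u_i^+}$. Let $U=\sum_ie^{\eta u_i^+}$. By Lemma~\ref{lem:drift},
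\[
\Phi_t-\Phi_{t-1}\le6\eta^2U-12\eta^2(U-m)=6\eta^2(2m-U).
\]
If $U\ge2m$, then $\Phi_t\le\Phi_{t-1}$. Otherwise \eqref{eq:close} gives $\Phi_t\le\sum_ie^{\eta w_i^+}\le eU\le6m$.

Finally, $a\le e^a/2$ for all $a$, so $\varphi(z)\ge e^{\eta z^+}/2-1$. Hence $e^{\eta y_{t,i}}\le14m$, and the lemma follows from Claim~\ref{claim:opt}.
\end{proof}

By \eqref{eq:flow}, all flow times are at most $24\eta/\epsilon+\ln(14m)/\eta+1=O(\sqrt{(\ln m)/\epsilon})$. Together with Appendix~\ref{app:guess}, this proves (\ref{thm:speed}a).

\begin{thebibliography}{MMMR17}\small
\bibitem[AAF+97]{AAF97} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 1997.
\bibitem[AAG+95]{AAG95} B. Awerbuch, Y. Azar, E. Grove, M.-Y. Kao, P. Krishnan and J. Vitter. Load balancing in the $L_p$ norm. \emph{FOCS}, 1995.
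\bibitem[ABF+17]{ABF17} S. Anand, K. Bringmann, T. Friedrich, N. Garg and A. Kumar. Minimizing maximum (weighted) flow-time on related and unrelated machines. \emph{Algorithmica}, 2017. Conference version in \emph{ICALP}, 2013.
\bibitem[ANR95]{ANR95} Y. Azar, J. Naor and R. Rom. The competitiveness of on-line assignments. \emph{J. Algorithms}, 1995.
\bibitem[BC16]{BC16} N. Bansal and B. Cloostermans. Minimizing maximum flow-time on related machines. \emph{Theory of Computing}, 12(14), 2016.
\bibitem[BCM98]{BCM98} M. Bender, S. Chakrabarti and S. Muthukrishnan. Flow and stretch metrics for scheduling continuous job streams. \emph{SODA}, 1998.
\bibitem[BK15]{BK15} N. Bansal and J. Kulkarni. Minimizing flow-time on unrelated machines. \emph{STOC}, 2015.
\bibitem[BRS22]{BRS22} N. Bansal, L. Rohwedder and O. Svensson. Flow time scheduling and prefix Beck-Fiala. \emph{STOC}, 2022.
\bibitem[CDGK15]{CDGK15} A. R. Choudhury, S. Das, N. Garg and A. Kumar. Rejecting jobs to minimize load and maximum flow-time. \emph{SODA}, 2015.
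\bibitem[DS11]{DS11} S. Divakaran and M. Saks. An online algorithm for a problem in scheduling with set-ups and release times. \emph{Algorithmica}, 2011.
\bibitem[DTF+25]{Dex25} G. Dexter, S. Tang, A. Fatahibaarzi, Q. Song, T. Dharamsi and A. Gupta. LLM query scheduling with prefix reuse and latency constraints. \emph{NeurIPS}, 2025. arXiv:2502.04677.
\bibitem[GLLZ21]{GLLZ21} X. Guo, S. Li, K. Luo and Y. Zhang. Online food delivery to minimize maximum flow time. arXiv preprint, October 2021.
\bibitem[KLL+02]{KLL02} S. Krumke, L. Laura, M. Lipmann, A. Marchetti-Spaccamela, W. de Paepe, D. Poensgen and L. Stougie. Non-abusiveness helps: An $O(1)$-competitive algorithm for minimizing the maximum flow time in the online traveling salesman problem. \emph{APPROX}, 2002.
\bibitem[KPP+05]{KPP05} S. Krumke, W. de Paepe, D. Poensgen, M. Lipmann, A. Marchetti-Spaccamela and L. Stougie. On minimizing the maximum flow time in the online dial-a-ride problem. \emph{WAOA}, 2005.
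\bibitem[KTK79]{KTK79} M. Kozlov, S. Tarasov and L. Khachiyan. Polynomial solvability of convex quadratic programming. \emph{Soviet Math. Doklady}, 1979.
\bibitem[Mas04]{Mas04} M. Mastrolilli. Scheduling to minimize max flow time: Off-line and on-line algorithms. \emph{Int. J. Found. Comput. Sci.}, 2004.
\bibitem[MMMR17]{MMMR17} A. M\"acker, M. Malatyali, F. Meyer auf der Heide and S. Riechers. Non-clairvoyant scheduling to minimize max flow time on a machine with setup times. \emph{WAOA}, 2017. arXiv:1709.05896.
\bibitem[MZ77]{MZ77} J.-F. Mertens and S. Zamir. The maximal variation of a bounded martingale. \emph{Israel J. Math.}, 1977.
\bibitem[PRS21]{PRS21} S. Pa, R. Rajaraman and D. Stalfa. Improved bounds for scheduling flows under endpoint capacity constraints. arXiv:2111.08148, 2021.
\bibitem[Spe77]{Spe77} J. Spencer. Balancing games. \emph{J. Combin. Theory Ser. B}, 1977.
\bibitem[ST93]{ST93} D. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming}, 1993.
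\bibitem[TE92]{TE92} L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control}, 1992.
\end{thebibliography}

\appendix
\section{Guessing the Parameters Online}\label{app:guess}
\noindent{\bf Unrelated Machines}\ \ We start with $F=N=1$ and work in stages. Let $\beta$ be the flow time bound for the current guesses; in Section~\ref{sec:unrelated} it is $7N^{1/3}F$. Each stage has a starting point. It runs Algorithm~\ref{alg:unrelated} on the jobs released from that point on, with intervals of length $\gamma F$, as if the machines had no other work. At the end of each interval we make two tests.
\begin{itemize}[itemsep=0pt]
\item If more than $N$ jobs have been released in total, we multiply $N$ by $8$.
\item Otherwise, if some job of the interval has no allowed machine, or the new vector $q_t$ would violate Lemma~\ref{lem:cube}, we double $F$.
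\end{itemize}
If a guess changes, we dispatch nothing and open a new stage whose starting point is the beginning of this interval. The intervals have become longer, so the first dispatch of the new stage lies in the future. For Section~\ref{sec:speed}, we omit the first test and use Lemma~\ref{lem:exp} in the second.

Deleting jobs does not increase $\OPT$, so $F$ is doubled only if $F<\OPT$. Thus $F\le2\OPT$ and $N\le8n$ at all times. The unfinished work on a machine at time $t$ is the maximum, over $t'\le t$, of the work dispatched to it in $[t',t]$ minus $(1+\epsilon)(t-t')$. This is at most the sum of the same quantity over the separate stages. For one stage it is at most $(\max_{s,i}q_{s,i}+(1+\epsilon)\gamma)F\le\beta$. As $\beta$ doubles from each stage to the next, the sum is at most twice the final $\beta$. A job waits at most $\gamma F\le\beta$ for its dispatch. So all flow times are at most three times the final $\beta$.\medskip

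\noindent{\bf Setup Times}\ \ Let $A(t)$ be the longest time that any job has spent in the system up to time $t$. Our guess at time $t$ is the smallest $F\in\{1,8,8^2,\ldots\}$ with $200F>A(t)$. Whenever the machine is free, it takes the list that Algorithm~\ref{alg:list} would have built so far from the whole input with the current guess. It executes the first unfinished job of this list, if there is one.

Let $F$ now be the smallest power of $8$ that is at least $\OPT$. If the guess never reaches $F$, all flow times are below $25F$. Otherwise, since $A$ is continuous, the guess becomes $F$ at some time $t_0$ with $A(t_0)\le25F$. Consider the run in which the guess is frozen from $t_0$ on. We show that all its flow times are at most $190F$. It then coincides with the true run, and the competitive ratio is at most $8\cdot190$.

The jobs started at or after $t_0$ form a subsequence of the list for $F$. Let $x$ be executed before $y$. If $x$ starts before $t_0$, then $y$ is unfinished at time $r_x\le t_0$, and so $r_x\le r_y+25F$. Otherwise $r_x\le\alpha_x\le\alpha_y\le r_y+25F$ by \eqref{eq:append}. So Claim~\ref{claim:one-setup} applies, and every execution takes at most $53F$. In particular, the jobs started before $t_0$ complete by time $t_0+53F$ and have flow time at most $78F$.

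Let $y$ start at or after $t_0$. Among the jobs started at or after $t_0$, take the longest run without idle time that ends with $y$, and let $x$ be its first job. Then $x$ starts by time $\max\{t_0+53F,\alpha_x\}$. This is at most $\alpha_x+78F$, because $t_0\le r_x+25F$. By Claim~\ref{claim:one-setup}, \eqref{eq:append} and \eqref{eq:sub}, job $y$ completes by time $\alpha_y+(78+52+35)F\le r_y+190F$.

\section{Lower Bounds for Unrelated Machines}\label{app:LB}
Both (\ref{thm:LB}a) and (\ref{thm:speed}b) follow from the next lemma.

\begin{lemma}\label{lem:LB}
Let $k\ge1$ be an integer, let $D\ge2$ be an even integer, and let $\epsilon\ge0$ satisfy $4\epsilon kD^2\le1$. There is a distribution over instances with $2^k$ machines, $O(2^kk^2D^3)$ jobs and $\OPT\le2$, on which every deterministic algorithm with speed $1+\epsilon$ has expected maximum flow time at least $kD/64$. The algorithm may split jobs.
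\end{lemma}

\subsection{Base Instance}
The instance consists of phases of length $P=kD$. In a phase, some machines are \emph{live}. They are divided into a left half and a right half, and each left machine is paired with a right machine. The phase has a parameter $\theta\in(0,1)$ and a fair coin $\xi\in\{-1,+1\}$. A job is \emph{dedicated} to a machine if its size on all other machines is infinite. With times measured from the start of the phase, we release the following jobs for each pair.
\begin{itemize}[itemsep=0pt]
\item At time $0$, one \emph{flexible} job of size $1-\theta$ on the left machine, $\theta$ on the right machine, and $\infty$ elsewhere.
\item At each of the times $1,\ldots,P-1$, a dedicated job of size $1$ for each of the two machines.
\item At time $P-1$, one more dedicated job for each of the two machines. The left and right sizes are $(1,1-\theta)$ if $\xi=+1$, and $(\theta,1)$ if $\xi=-1$.
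\end{itemize}

An offline schedule puts the flexible jobs on the right if $\xi=+1$, and on the left otherwise. Each live machine then receives work exactly $P$ in the phase. While a machine is live, its work released up to and including an integer time $t$ lies in $[t,t+1]$. So the work released for it in any interval exceeds the length of the interval by at most $2$, and FIFO has maximum flow time at most $2$.

\subsection{Repeating the Base Instance: Proof of Lemma~\ref{lem:LB}}
The phases are grouped into $k$ epochs, and their coins are independent. Initially all machines are live. An epoch starts by dividing the live machines into two halves and setting $\theta=1/2$. After each phase, $\theta$ becomes $\theta+\xi/D$. The epoch ends when $\theta$ reaches $1$ or $0$. Only the left half stays live in the first case, and only the right half in the second.

Let $\sigma$ be the number of phases that this process needs. A simple random walk started at $a$ needs $a(D-a)$ steps in expectation to reach $0$ or $D$. Hence $\E[\sigma]=V:=kD^2/4$, and after any history the expected number of remaining phases is at most $V$. The instance consists of the first $\min\{\sigma,4V\}$ phases, which gives the bound on the number of jobs.

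Fix a deterministic algorithm, and let $M$ be its maximum flow time. A phase \emph{fails} if one of its flexible jobs is unfinished at time $P-1$ of the phase. If some phase fails with probability at least $1/4$, then $\E[M]\ge(P-1)/4\ge kD/8$. So assume otherwise. Let $\tau$ be the number of phases before the first failure, or the number of all phases if none fails. The event $\tau\ge h$ is determined by the first $h-1$ coins, so $\tau$ is a stopping time. By Markov's inequality, $\Pr[\tau<\sigma]\le1/4+\Pr[\sigma>4V]\le1/2$. Therefore
\begin{equation}\label{eq:tau}
\E[\tau]=V-\E[\sigma-\tau]\ge V-V\Pr[\tau<\sigma]\ge kD^2/8.
\end{equation}

For $h\le\tau$, define the \emph{excess} of a live machine after phase $h$ as the total work it ever does on jobs of the first $h$ phases, minus $(1+\epsilon)hP$. It is determined by the first $h$ coins, since all flexible jobs of these phases are finished in time. These jobs are released before time $hP$, so an excess of $Y$ implies $M\ge Y/(1+\epsilon)$. Let $Y_\sfL$ and $Y_\sfR$ be the average excesses of the two halves, and let
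\[
Z_h=\theta Y_\sfL+(1-\theta)Y_\sfR,
\]
where $\theta$ is the value after phase $h$. Starting a new epoch does not change this quantity. We have $Z_0=0$ and $2M\ge Z_\tau$.

\begin{claim}
Given any first $h-1$ coins for which $\tau\ge h$, the expectation of $Z_h-Z_{h-1}$ is $\frac1{2D}-\epsilon P$.
\end{claim}
\begin{proof}
Let $\theta,Y_\sfL,Y_\sfR$ denote the values at the start of phase $h$. Let $x$ be the fraction of the flexible job done on the left machine, averaged over all pairs. It does not depend on the coin $\xi$ of this phase. Put $\delta=x-(1-\xi)/2$. For both values of $\xi$, the new averages are
\[
Y_\sfL'=Y_\sfL+(1-\theta)\delta-\epsilon P,\qquad Y_\sfR'=Y_\sfR-\theta\delta-\epsilon P.
\]
Hence $\theta Y_\sfL'+(1-\theta)Y_\sfR'=Z_{h-1}-\epsilon P$. The update of $\theta$ adds
\[
\frac\xi D(Y_\sfL'-Y_\sfR')=\frac\xi D\Big(Y_\sfL-Y_\sfR+x-\frac12\Big)+\frac1{2D},
\]
and the first term has expectation $0$.
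\end{proof}

By assumption $\epsilon P\le1/(4D)$. Summing the claim over $h\le4V$ and using \eqref{eq:tau}, we get $\E[Z_\tau]\ge\E[\tau]/(4D)\ge kD/32$. Thus $\E[M]\ge kD/64$, which proves Lemma~\ref{lem:LB}.

\subsection{Choosing the Parameters: Proof of (\ref{thm:LB}a) and (\ref{thm:speed}b)}
A randomized algorithm is a distribution over deterministic ones, so by Lemma~\ref{lem:LB} it has ratio at least $kD/128$ on some instance. Additional machines can be given infinite sizes.

For (\ref{thm:LB}a), take $\epsilon=0$ and $k=1$. Then $n=O(D^3)$ and the ratio is $\Omega(D)$.

For (\ref{thm:speed}b), take $k=\min\{\lfloor\log_2m\rfloor,\lfloor1/(16\epsilon)\rfloor\}$, and let $D$ be the largest even integer not exceeding $1/(2\sqrt{\epsilon k})$. Then $D\ge2$ and $kD\ge\sqrt{k/\epsilon}/4=\Omega(\rho)$.

\section{$\Omega(n^{1/4})$ Lower Bound for Two Machines with Setups: Proof of (\ref{thm:LB}b)}\label{app:LB-setup}
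Let $c\ge10$ be an integer and let $K=10c^2$. The star has center $o$ and leaves of two colors, red and blue. For each color and each $i\in\{0,\ldots,c\}$, it has two leaves at distance $1+i/K$ from $o$. So all edge lengths lie in $[1,1.01]$. We force a flow time above $c$ using $O(c^4)$ jobs, with $\OPT=O(1)$. The adversary stops as soon as some job has spent more than $c$ time units in the system, so we assume that this has not happened.

Each phase has length $P=24c$. It starts with a current red leaf $A$ and a current blue leaf $B$, at distances $\alpha$ and $\beta$ from $o$. In the first phase they are arbitrary. Let $Y_1$ and $Y_2$ be the remaining processing time of the red and the blue jobs of earlier phases, and let $\bar Y_1,\bar Y_2$ be nearest integers. The construction below releases at most $c$ units of each color in the last $c$ time units of a phase, so $Y_1,Y_2\in[0,c]$. The adversary picks a red leaf $A'\ne A$ and a blue leaf $B'\ne B$ at distances
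\[
\alpha'=1+\bar Y_2/K\qquad\text{and}\qquad\beta'=1+\bar Y_1/K.
\]
They become the current leaves of the next phase. It releases the following jobs.
\begin{itemize}[itemsep=0pt]
\item At each time $t=0,\ldots,P-6$, a red and a blue job of size $1$. The red job is at $A$ if $t<6c$ and at $A'$ otherwise. The blue job is at $B$ if $t<12c$ and at $B'$ otherwise.
\item At time $18c$, a job of size $0$ at $o$. Let $x=1$ if the machine that executes it comes from a red leaf, and $x=0$ otherwise. This is known by time $19c$. Let $x^*=1-x$.
\item At time $P-5$, a job of size $5-\alpha-\alpha'-2\alpha'x^*$ at $A'$, and a job of size $5-\beta-\beta'-2\beta'(1-x^*)$ at $B'$. Both sizes lie in $(0,3]$.
\end{itemize}

An offline schedule uses one machine per color and runs jobs in release order. It gives the job at $o$ to the red machine if $x^*=1$, and to the blue one otherwise. Apart from its very first setup, each machine then has exactly $P$ units of setup and processing per phase. The part released by time $t$ of the phase is $t\pm O(1)$. Hence $\OPT=O(1)$.

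\begin{claim}
The potential $\Psi=(K+Y_1)^2+(K+Y_2)^2$ increases by at least $3$ in every phase.
\end{claim}
\begin{proof}
Let $I$ be the time in the phase that is not spent on processing, summed over both machines of the algorithm. The phase releases processing time at least $2P-6.06$. So if $I\ge8$, then $Y_1+Y_2$ increases by more than $1$. As $\Psi=2K^2+2K(Y_1+Y_2)+Y_1^2+Y_2^2$, it increases by at least $2K-2c^2\ge3$.

Now let $I<8$. For each machine, consider the jobs at leaves that it processes at least partly in the phase. Call the gap between the processing of two consecutive such jobs a \emph{transfer} if the machine visits $o$ during the gap. A transfer lasts at least $2$ and less than $8$, and there are at most three in total. The first visit to $A'$ needs a transfer within $[5c,8c]$. The first visit to $B'$ needs one within $[11c,14c]$, and the job at $o$ needs one within $[17c,20c]$. So these are all the transfers.

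In each of the intervals $[0,5c]$, $[8c,11c]$, $[14c,17c]$ and $[20c,24c]$, each machine therefore works at a single leaf. Both colors must be served in each of these intervals, so the pairs of leaves are $\{A,B\}$, $\{A',B\}$, $\{A',B'\}$ and $\{A',B'\}$. Only one machine moves between consecutive intervals. Thus one machine does all the red processing of the phase, and the other does all the blue processing.

The red machine spends at least $\alpha+\alpha'+2\alpha'x$ on setups, and the blue one at least $\beta+\beta'+2\beta'(1-x)$. Let $\xi=x-x^*\in\{-1,+1\}$. The new values of $Y_1$ and $Y_2$ are then at least $Y_1+2\alpha'\xi$ and $Y_2-2\beta'\xi$. So $\Psi$ increases by at least
\[
4\xi\big(\alpha'(K+Y_1)-\beta'(K+Y_2)\big)+4\alpha'^2+4\beta'^2.
\]
Since $\alpha'(K+\bar Y_1)=\beta'(K+\bar Y_2)$, the first term is at least $-2(\alpha'+\beta')\ge-4.04$. The other two terms add up to at least $8$.
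\end{proof}

The potential stays within $[2K^2,\,2K^2+4Kc+2c^2]$. So some flow time exceeds $c$ within $O(c^3)$ phases. Each phase has $O(c)$ jobs, which gives $n=O(c^4)$ and proves (\ref{thm:LB}b).

\end{document}
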